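\documentclass{amsart}
\usepackage{amssymb,latexsym}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\newcommand{\class}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ch}{\textnormal{Ch}(R)}
\newcommand{\homcomplex}{\mathit{Hom}}
\newcommand{\bartensor}{\mathbin{\overline{\otimes}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ding modules and complexes by directed unions]{A direct approach to Ding modules and complexes over Ding-Chen rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of two theorems of Gillespie on Ding-Chen rings. The first says that every exact complex of projective (resp. injective, resp. flat) modules has Ding projective (resp. Ding injective, resp. Ding flat) cycles. The second says that each of the three Ding properties of a chain complex can be tested on its components. One elementary lemma on directed unions handles both the injective and the projective case of the first theorem. The second theorem is then deduced from the module case over the ring of dual numbers. We use no cotorsion pairs, model structures, duality pairs or periodicity theorems.
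\end{abstract}

\maketitle

\section{introduction}\label{sec-intro}

Over a Gorenstein ring, every exact complex of projective or of injective modules is totally acyclic. The reason is a dimension count: projectives have finite injective dimension, and injectives have finite projective dimension. The coherent counterparts of Gorenstein rings are the \emph{Ding-Chen rings}. These are the two-sided coherent rings having finite absolutely pure dimension over themselves on both sides. For them the dimension count only compares flat modules with absolutely pure modules, and a further argument is needed. Gillespie proved the following in~\cite[Theorem~1.1]{gillespie}, part~(2) being due to Stovicek~\cite[Prop.~7.9]{stovicek}.

\begin{theorem}\label{them-1}
The following hold for an exact complex $X$ of modules over a Ding-Chen ring $R$.
\begin{enumerate}
\item If $X$ consists of projectives, then $\Hom_R(X,F)$ is exact for every flat $F$. So the cycles of $X$ are Ding projective.
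\item If $X$ consists of injectives, then $\Hom_R(A,X)$ is exact for every absolutely pure $A$. So the cycles of $X$ are Ding injective.
\item If $X$ consists of flats, then $A\otimes_R X$ is exact for every absolutely pure right module $A$. So the cycles of $X$ are Ding flat.
\end{enumerate}
In particular, each of the three classes of Ding modules equals the corresponding class of Gorenstein modules.
\end{theorem}

The companion result for chain complexes is~\cite[Theorem~1.2]{gillespie}.

\begin{theorem}\label{them-2}
Over a Ding-Chen ring $R$, a chain complex is a Ding projective (resp. Ding injective, resp. Ding flat) object of $\ch$ exactly when all of its components are Ding projective (resp. Ding injective, resp. Ding flat) modules. Moreover, each of the three classes of Ding complexes equals the corresponding class of Gorenstein complexes.
\end{theorem}

Our purpose is to prove both theorems by elementary means. In~\cite{gillespie} the two main cases are treated by unrelated methods. The injective case uses injective cotorsion pairs, their lifts to $\ch$, and a criterion of Yang, Liu and Liang~\cite{yang-liu-liang}. The projective case uses a theorem on duality pairs~\cite[Theorem~A.6]{bravo-gillespie-hovey}, which then has to be proved again for complexes of complexes.

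Later work has generalized the main steps. For the injective case see Bazzoni, Cort\'es-Izurdiaga and Estrada~\cite{bce}, and Gillespie and Iacob~\cite{gillespie-iacob}, who prove the injective part of Theorem~\ref{them-2} over any ring. Both papers use cotorsion pairs. The key step of the projective case is covered by \v{S}aroch and Stovicek~\cite[Example~4.3]{saroch-stovicek}, using set-theoretic methods. It is also covered by Bazzoni, Hrbek and Positselski~\cite{bhp}, using the Hill lemma and a pure form of Neeman's theorem~\cite{neeman}; see also~\cite[Cor.~4.9]{emmanouil-kaperonis}. None of these results is used below.

We make two simplifications. First, the injective and projective cases follow from the same statement, Lemma~\ref{lemma-union}. It says that exactness of a Hom complex passes to a directed union, provided that homomorphisms can be extended. In the injective case they extend because the target is injective. In the projective case they extend because we use only subcomplexes spanned by basis elements. This leaves countably generated complexes, where a map to an absolutely pure module can be extended one basis element at a time. Second, nothing has to be proved again in $\ch$. The ring $\Lambda=R[\eps]/(\eps^2)$ is also Ding-Chen, and a group of chain maps is a natural retract of a group of $\Lambda$-linear maps. So the results for $\Lambda$-modules imply those for complexes of $R$-modules. Beyond basic homological algebra, the only outside result we need is Lazard's theorem that every flat module is a direct limit of free modules.

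Several ingredients are familiar. Lemma~\ref{lemma-union} combines the argument of Eklof's lemma~\cite{eklof} with Iwamura's reduction of directed sets to chains~\cite[Lemma~1.6]{adamek-rosicky}; a similar induction occurs in the theory of derived inverse limits~\cite{jensen}. Its application to complexes of injectives is a stripped-down form of Stovicek's argument, as presented in~\cite[Prop.~3.1]{gillespie}. Closing up a countable set of generators is Kaplansky's device~\cite{kaplansky}, and it is used for periodic modules in~\cite{bce}. Dual numbers were used to study Gorenstein projectivity by Wei~\cite{wei} and Ren~\cite{ren}. What is new here is the direct proof of the projective case from the same lemma as the injective case, and the resulting route to the two theorems.

Section~\ref{sec-prelim} fixes terminology and records the dimension count. Section~\ref{sec-unions} contains the lemma on directed unions, and Section~\ref{sec-modules} derives Theorem~\ref{them-1} from it. Sections~\ref{sec-dual numbers} and~\ref{sec-complexes} deal with chain complexes.

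\section{preliminaries}\label{sec-prelim}

Rings have an identity, and modules are left modules unless we say otherwise. A module $A$ is \emph{absolutely pure} if $\Ext^1_R(N,A)=0$ for all finitely presented $N$. Over a left coherent ring, finitely generated submodules of free modules are finitely presented, and the finitely presented modules are closed under kernels and cokernels.

\subsection{Chain complexes}
We write $\ch$ for the category of chain complexes, with differentials of degree $-1$. The cycles and boundaries of $X$ are $Z_nX$ and $B_nX$, and $D^n(M)$ is the complex $M\xrightarrow{1}M$ in degrees $n$ and $n-1$. The complex $\homcomplex(X,Y)$ has the graded $R$-linear maps $f\colon X\to Y$ of degree $n$ as its $n$th component, and $\delta f=df-(-1)^nfd$. We regard a module as a complex concentrated in degree $0$.

A complex is \emph{projective}, \emph{injective}, \emph{flat} or \emph{absolutely pure} if it is exact and its cycles are modules of that kind. Its components are then of the same kind. The projective and injective complexes are the projective and injective objects of $\ch$, and there are enough of each. They have the form $\bigoplus_n D^n(M_n)=\prod_n D^n(M_n)$ with the $M_n$ projective, respectively injective.

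For a complex $A$ of right modules, the modified tensor product $A\bartensor X$ of~\cite{garcia-rozas} has components $(A\otimes_RX)_n/B_n(A\otimes_RX)$. Here the differential of $A\otimes_RX$ is $a\otimes x\mapsto da\otimes x+(-1)^{|a|}a\otimes dx$. We will not need the differential of $A\bartensor X$, since exactness of a sequence of complexes is tested degreewise.

\subsection{Ding modules and complexes}

\begin{definition}\label{def-Ding}
A module is called
\begin{enumerate}
\item \textbf{Ding projective} if it is a cycle of an exact complex $P$ of projectives such that $\Hom_R(P,F)$ is exact for all flat $F$;
\item \textbf{Ding injective} if it is a cycle of an exact complex $I$ of injectives such that $\Hom_R(A,I)$ is exact for all absolutely pure $A$;
\item \textbf{Ding flat} if it is a cycle of an exact complex $F$ of flats such that $A\otimes_RF$ is exact for all absolutely pure right modules $A$.
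\end{enumerate}
Ding complexes are defined by replacing modules with complexes, $\Hom_R$ with $\Hom_{\ch}$, and $\otimes_R$ with $\bartensor$.
\end{definition}

The \emph{Gorenstein} versions are obtained by testing only against projectives in~(1), and only against injectives in~(2) and~(3). Thus every Ding object is Gorenstein, and every Gorenstein object is a cycle of an exact complex of the relevant type. Half of the complex in Definition~\ref{def-Ding} is a resolution of the given cycle. So for $F$ flat and $A$ absolutely pure we have
\begin{equation}\label{eq-vanishing}
\Ext^1_R(Y,F)=0,\qquad \Ext^1_R(A,Y)=0,\qquad \Tor_1^R(A,Y)=0
\end{equation}
when $Y$ is, respectively, a Ding projective, Ding injective or Ding flat module.

\subsection{Two out of three}\label{subsec-two of three}
Let $P$, $I$ and $F$ be complexes of projective, injective and flat modules. Each of the functors $\Hom_R(P,-)$, $\Hom_R(-,I)$ and $-\otimes_RF$ takes a short exact sequence of modules to a short exact sequence of complexes. If two of the three resulting complexes are exact, so is the third. By induction, such a functor takes $M$ to an exact complex whenever it does so for all terms of a finite resolution, or of a finite coresolution, of $M$.

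\subsection{Ding-Chen rings}
A module $M$ has \emph{absolutely pure dimension} at most $m$ if $\Ext_R^{m+1}(N,M)=0$ for all finitely presented $N$. The $m$th cosyzygy of $M$ is then absolutely pure, so $M$ has a finite coresolution by absolutely pure modules. If $R$ is left coherent, replacing $N$ by its syzygies gives $\Ext^i_R(N,M)=0$ for all $i>m$. The next lemma is due to Ding and Chen~\cite{ding-chen}.

\begin{lemma}\label{lemma-dimensions}
Let $R$ be a Ding-Chen ring, and let $m$ bound the absolutely pure dimensions of ${}_RR$ and $R_R$. Then, on either side, flat modules have absolutely pure dimension at most $m$, and absolutely pure modules have flat dimension at most $m$.
\end{lemma}

\begin{proof}
Resolve a finitely presented module $N$ by a complex $L$ of finitely generated free modules. The complex $L^*=\Hom_R(L,R)$ has no cohomology above degree $m$. If $F$ is flat, the same is true of $L^*\otimes_RF\cong\Hom_R(L,F)$. Hence $\Ext_R^{m+1}(N,F)=0$.

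If $A$ is an absolutely pure right module, then $\Hom(-,A)$ is exact on the abelian category of finitely presented right modules. Since $A\otimes_RL\cong\Hom(L^*,A)$, we get $\Tor^R_{m+1}(A,N)\cong\Hom(H^{m+1}L^*,A)=0$. Every module is a direct limit of finitely presented ones, so $A$ has flat dimension at most $m$. The other side is symmetric.
\end{proof}

\section{Hom complexes and directed unions}\label{sec-unions}

This section contains the only transfinite argument of the paper. Sets of subcomplexes are ordered by inclusion, and directed sets are nonempty.

\begin{lemma}\label{lemma-union}
Let $X$ and $Y$ be chain complexes over any ring, and let $\class{D}$ be a directed set of subcomplexes of $X$ whose union is $X$. Assume that
\begin{enumerate}
\item[(a)] $\homcomplex(U,Y)$ is exact for each $U\in\class{D}$, and
\item[(b)] if $V$ is the union of a directed subset of $\class{D}$, then every homomorphism $V_k\to Y_l$ extends to $X_k$, for all $k,l\in\Z$.
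\end{enumerate}
Then $\homcomplex(X,Y)$ is exact.
\end{lemma}

\begin{proof}
Let $V$ be the union of a directed subset $\class{E}\subseteq\class{D}$. We show that $\homcomplex(V,Y)$ is exact by induction on $\kappa=|\class{E}|$. If $\kappa$ is finite then $V\in\class{E}$, and (a) applies.

Let $\kappa$ be infinite. There is a chain $(V^\alpha)_{\alpha\leq\kappa}$ from $V^0=0$ to $V^\kappa=V$, continuous at limit ordinals, in which each $V^\alpha$ with $0<\alpha<\kappa$ is the union of a directed subset of $\class{E}$ of cardinality less than $\kappa$. Indeed, if $\kappa$ is countable, take an increasing cofinal sequence in $\class{E}$. Otherwise write $\class{E}=\{U^\beta\}_{\beta<\kappa}$ and choose an upper bound in $\class{E}$ for each pair of its members. Let $V^\alpha$ be the union of the closure of $\{U^\beta\}_{\beta<\alpha}$ under this binary operation. That closure has at most $\max(|\alpha|,\aleph_0)$ members. In either case $\homcomplex(V^\alpha,Y)$ is exact for $\alpha<\kappa$, by induction.

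Let $f$ be a cycle of $\homcomplex(V,Y)$. We construct $h_\alpha\in\homcomplex(V^\alpha,Y)$ for $\alpha\leq\kappa$, each extending the earlier ones, with $\delta h_\alpha=f|_{V^\alpha}$. Put $h_0=0$ and take unions at limit ordinals. Given $h_\alpha$ with $\alpha<\kappa$, choose any $h\in\homcomplex(V^{\alpha+1},Y)$ with $\delta h=f|_{V^{\alpha+1}}$. Then $h_\alpha-h|_{V^\alpha}$ is a cycle, so it equals $\delta g$ for some $g\in\homcomplex(V^\alpha,Y)$. By (b), $g$ extends to some $g'\in\homcomplex(V^{\alpha+1},Y)$, and we put $h_{\alpha+1}=h+\delta g'$. At the end we have $f=\delta h_\kappa$.
\end{proof}

\section{Applications to Ding modules}\label{sec-modules}

We apply Lemma~\ref{lemma-union} twice. The first application recovers~\cite[Cor.~5.9]{stovicek}.

\begin{proposition}\label{prop-injective}
Let $I$ be an exact complex of injectives over any ring $R$. Then $\Hom_R(M,I)$ is exact for every $M$ of finite flat dimension.
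\end{proposition}

\begin{proof}
By Section~\ref{subsec-two of three} we may assume $M$ is flat. By Lazard's theorem~\cite{lazard}, $M=\varinjlim L_i$ for a system of free modules indexed by a directed poset. Consider
\[
0\to K\to\textstyle\bigoplus_i L_i\to M\to 0.
\]
The complex $\Hom_R(\bigoplus_iL_i,I)$ is exact, so it suffices to show that $\Hom_R(K,I)$ is.

For each finite set $J$ of indices having a largest element $j$, let $K_J\subseteq K$ be the kernel of the map $\bigoplus_{i\in J}L_i\to L_j$ given by the transition maps. This map is a split epimorphism, so $K_J$ is projective. Any finite set of indices lies in such a $J$, and $J\subseteq J'$ implies $K_J\subseteq K_{J'}$. So the $K_J$ form a directed set. Their union is $K$, because an element of $K$ has finite support and already maps to zero in some $L_j$ with $j$ above that support. Now apply Lemma~\ref{lemma-union} to $K$ and $I$. Condition (a) holds as the $K_J$ are projective, and (b) holds as the $I_l$ are injective.
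\end{proof}

The second application also gives~\cite[Theorem~1.3]{gillespie}.

\begin{proposition}\label{prop-projective}
Let $P$ be an exact complex of projectives over a left coherent ring $R$. Then $\Hom_R(P,M)$ is exact for every $M$ of finite absolutely pure dimension. In particular, $\Ext^1_R(Z_nP,M)=0$ for all $n$.
\end{proposition}

\begin{proof}
By Section~\ref{subsec-two of three} we may assume $M$ is absolutely pure. We may also assume each $P_n$ is free. For if $P_n\oplus P_n'$ is free, then $G_n=(P_n\oplus P_n')^{(\mathbb{N})}$ is free and $P_n\oplus G_n\cong G_n$. So $P$ is a summand of the exact complex of free modules $P\oplus\bigoplus_nD^n(G_n)$.

Fix a basis of each $P_n$, and let $\class{B}$ be the disjoint union of these bases. Write $\langle S\rangle$ for the graded submodule spanned by $S\subseteq\class{B}$. Let $\class{D}$ be the set of exact subcomplexes of the form $\langle S\rangle$ with $S$ countable (possibly finite). We check that Lemma~\ref{lemma-union} applies to $P$, $M$ and $\class{D}$.

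If $S$ is finite, then $\langle S\rangle\cap\ker d$ is finitely generated, by coherence. As $P$ is exact, there is a finite set $S'\supseteq S$ with
\[
d\langle S\rangle\subseteq\langle S'\rangle\qquad\text{and}\qquad\langle S\rangle\cap\ker d\subseteq d\langle S'\rangle .
\]
Given any sequence $b_1,b_2,\dots$ in $\class{B}$, put $S_0=\emptyset$ and $S_k=(S_{k-1}\cup\{b_k\})'$. Then $\langle\bigcup_kS_k\rangle$ belongs to $\class{D}$ and contains every $b_k$. Hence $\class{D}$ is directed with union $P$. A directed union of its members is spanned by a subset of $\class{B}$, so it is degreewise a summand of $P$. This gives~(b).

For (a), let $U\in\class{D}$ and let $f\colon U_{n+1}\to M$ satisfy $fd=0$. Since $U$ is exact, $f=g_0d$ for a map $g_0\colon Z_nU\to M$. We must extend $g_0$ to $U_n$. List a basis $e_1,e_2,\dots$ of $U_n$ and put
\[
N_k=Z_nU+Re_1+\cdots+Re_k\qquad(k\geq0).
\]
The differential identifies $N_k/N_0$ with a finitely generated submodule of the free module $U_{n-1}$. So each $N_k/N_0$ is finitely presented, and therefore so is each $N_{k+1}/N_k$. As $M$ is absolutely pure, every map $N_k\to M$ extends to $N_{k+1}$. Thus $g_0$ extends step by step to $\bigcup_kN_k=U_n$, proving (a).

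Finally, $\Ext^1_R(Z_nP,M)$ is one of the homology groups of $\Hom_R(P,M)$.
\end{proof}

The flat case needs no new idea.

\begin{proposition}\label{prop-flat}
Let $F$ be an exact complex of flat modules over any ring $R$. Then $M\otimes_RF$ is exact for every right module $M$ of finite flat dimension.
\end{proposition}

\begin{proof}
This is clear for flat $M$, and Section~\ref{subsec-two of three} gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{them-1}]
By Lemma~\ref{lemma-dimensions}, statements (1), (2) and (3) are special cases of Propositions~\ref{prop-projective}, \ref{prop-injective} and~\ref{prop-flat}, respectively. The last assertion follows from the remarks after Definition~\ref{def-Ding}.
\end{proof}

\section{Complexes of complexes and dual numbers}\label{sec-dual numbers}

We now transfer Theorem~\ref{them-1} to $\ch$. Let $\Lambda=R[\eps]/(\eps^2)$, with $\eps$ central. A complex $X$ gives two $\Lambda$-modules
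\[
X^{\oplus}=\textstyle\bigoplus_nX_n\subseteq X^{\Pi}=\prod_nX_n,
\]
on which $\eps$ acts as the differential. Both are exact functors of $X$. Note that $D^n(M)$ gives the module $\Lambda\otimes_RM\cong\Hom_R(\Lambda,M)$. Hence $P^{\oplus}$ is projective for a projective complex $P$, and $I^{\Pi}$ is injective for an injective complex $I$.

\begin{lemma}\label{lemma-Lambda}
If $R$ is a Ding-Chen ring, then so is $\Lambda$.
\end{lemma}

\begin{proof}
By symmetry we consider only left modules. As $\Lambda$ is free of rank two over $R$, a $\Lambda$-module is finitely generated, or finitely presented, over $\Lambda$ exactly when it is so over $R$. A finitely generated left ideal of $\Lambda$ is a finitely generated submodule of $R^2$, so it is finitely presented. Thus $\Lambda$ is left coherent. Also $\Lambda\cong\Hom_R(\Lambda,R)$, and free $\Lambda$-modules are free over $R$. So $\Ext^i_\Lambda(N,\Lambda)\cong\Ext^i_R(N,R)$ for all $\Lambda$-modules $N$, which bounds the absolutely pure dimension of $\Lambda$.
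\end{proof}

The next lemma is a case of the local criterion for flatness. It holds equally for right modules.

\begin{lemma}\label{lemma-flat dimension}
Let $X$ be an exact complex whose cycles all have flat dimension at most $m$ over $R$. Then $X^{\oplus}$ has flat dimension at most $m$ over $\Lambda$.
\end{lemma}

\begin{proof}
Put $M=X^{\oplus}$ and $Z=\bigoplus_nZ_nX$. Exactness of $X$ says that $\ker\eps=\eps M=Z$ in $M$. The resolution $\cdots\xrightarrow{\eps}\Lambda\xrightarrow{\eps}\Lambda\to R$ therefore gives $\Tor_i^\Lambda(R,M)=0$ for $i>0$, and $M/\eps M\cong Z$. So if $L$ is a $\Lambda$-free resolution of $M$, then $L/\eps L$ is an $R$-free resolution of $Z$. For a right $\Lambda$-module $N$ with $N\eps=0$ we get $\Tor^\Lambda_{m+1}(N,M)\cong\Tor^R_{m+1}(N,Z)=0$. An arbitrary $N$ is an extension of two such modules, namely $N/N\eps$ and $N\eps$.
\end{proof}

\begin{proposition}\label{prop-complexes}
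Let $R$ be a Ding-Chen ring. Every cycle of an exact complex $\mathbb{X}$ of projective (resp. injective, resp. flat) complexes is a Ding projective (resp. Ding injective, resp. Ding flat) complex.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lemma-dimensions} and~\ref{lemma-flat dimension}, $F^{\oplus}$ is flat for each flat complex $F$, and $A^{\oplus}$ has finite flat dimension for each absolutely pure complex $A$.

A chain map $X\to Y$ induces $\Lambda$-linear maps from $X^{\oplus}$ to $Y^{\oplus}$ and to $Y^{\Pi}$. Conversely, for a $\Lambda$-linear map $\varphi$ of either kind, the diagonal entries
\[
X_n\hookrightarrow X^{\oplus}\xrightarrow{\varphi}Y^{\Pi}\twoheadrightarrow Y_n
\]
form a chain map, because $\varphi$ commutes with $\eps$. So $\Hom_{\ch}(X,Y)$ is a retract of both $\Hom_\Lambda(X^{\oplus},Y^{\oplus})$ and $\Hom_\Lambda(X^{\oplus},Y^{\Pi})$, naturally in $X$ and $Y$.

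In the injective case, $\Hom_{\ch}(A,\mathbb{X})$ is a retract of $\Hom_\Lambda(A^{\oplus},\mathbb{X}^{\Pi})$, which is exact by Proposition~\ref{prop-injective}. In the projective case, $\Hom_{\ch}(\mathbb{X},F)$ is a retract of $\Hom_\Lambda(\mathbb{X}^{\oplus},F^{\oplus})$, which is exact by Lemma~\ref{lemma-Lambda} and Theorem~\ref{them-1}(1).

In the flat case, let $A$ be an absolutely pure complex of right modules. Let $A'$ be $A$ with the differential $a\mapsto(-1)^{|a|+1}da$; it is again absolutely pure. The relations $da\otimes x+(-1)^{|a|}a\otimes dx=0$ defining $A\bartensor X$ become $a\eps\otimes x=a\otimes\eps x$. Thus
\[
\textstyle\bigoplus_n(A\bartensor X)_n\cong (A')^{\oplus}\otimes_\Lambda X^{\oplus},
\]
naturally in $X$. By Proposition~\ref{prop-flat} the complex $(A')^{\oplus}\otimes_\Lambda\mathbb{X}^{\oplus}$ is exact, and hence so is $A\bartensor\mathbb{X}$.
\end{proof}

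\section{Applications to Ding complexes}\label{sec-complexes}

It remains to exhibit a complex of Ding modules as a cycle of a suitable exact complex of complexes. We need only the following special cases of closure under extensions; compare~\cite{holm}.

\begin{lemma}\label{lemma-extensions}
Let $R$ be a Ding-Chen ring.
\begin{enumerate}
\item If $0\to Q\to C\to Y\to0$ is exact with $Q$ projective and $Y$ Ding projective, then $C$ is Ding projective.
\item If $0\to Y\to C\to E\to0$ is exact with $Y$ Ding injective and $E$ injective, then $C$ is Ding injective.
\item If $0\to Q\to C\to Y\to0$ is exact with $Q$ flat and $Y$ Ding flat, then $C$ is Ding flat.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2) the sequence splits by~\eqref{eq-vanishing}. So we just add a disk on $Q$, or on $E$, to the complex of which $Y$ is a cycle.

For (3), write $M^+=\Hom_\Z(M,\mathbb{Q}/\Z)$. The right module $Q^+$ is injective. By coherence, $\Tor_1^R(N,Q^{++})\cong\Ext^1(N,Q^+)^+=0$ for each finitely presented right module $N$, so $Q^{++}$ is flat. The natural embedding $Q\to Q^{++}$ is pure, so $Q^{++}/Q$ is flat too. This embedding extends to a map $C\to Q^{++}$, since
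\[
\Ext^1_R(Y,Q^{++})\cong\Tor^R_1(Q^+,Y)^+=0
\]
by~\eqref{eq-vanishing}. Choose an exact sequence $0\to Y\to G\to Y'\to0$ with $G$ flat and $Y'$ Ding flat. By the snake lemma, the resulting map $C\to Q^{++}\oplus G$ is a monomorphism whose cokernel $C'$ fits into an exact sequence $0\to Q^{++}/Q\to C'\to Y'\to0$. So $C'$ satisfies the hypothesis on $C$, and repeating the step coresolves $C$ by flat modules. Splice this with a flat resolution of $C$ and apply Theorem~\ref{them-1}(3).
\end{proof}

The embedding into a sum of disks used below is the one from~\cite[Cor.~6.3]{gillespie}.

\begin{proof}[Proof of Theorem~\ref{them-2}]
The Ding and Gorenstein complexes agree by Proposition~\ref{prop-complexes}. Suppose $X$ is a cycle of an exact complex of projective (resp. injective, resp. flat) complexes. Taking $n$th components shows that $X_n$ is a cycle of an exact complex of modules of the same type. So $X_n$ has the corresponding Ding property by Theorem~\ref{them-1}.

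Conversely, suppose all $X_n$ are Ding projective (resp. Ding flat). Choose exact sequences $0\to X_n\xrightarrow{\alpha_n}Q_n\to Y_n\to0$ with $Q_n$ projective (resp. flat) and $Y_n$ Ding projective (resp. Ding flat). The modules $Q_n\oplus Q_{n-1}$, with $d(u,v)=(v,0)$, form a projective (resp. flat) complex. The chain map
\[
X_n\to Q_n\oplus Q_{n-1},\qquad x\mapsto(\alpha_nx,\ \alpha_{n-1}dx)
\]
embeds $X$ in it. Let $C$ be the cokernel. Projection to the first coordinate gives exact sequences $0\to Q_{n-1}\to C_n\to Y_n\to0$. By Lemma~\ref{lemma-extensions}, $C$ satisfies the hypothesis on $X$. Repeating the step coresolves $X$ by projective (resp. flat) complexes. After splicing with a projective resolution of $X$, Proposition~\ref{prop-complexes} shows that $X$ is Ding projective (resp. Ding flat).

If all $X_n$ are Ding injective, choose exact sequences $0\to Y_n\to E_n\xrightarrow{\beta_n}X_n\to0$ with $E_n$ injective and $Y_n$ Ding injective. The modules $E_n\oplus E_{n+1}$, with $d(u,v)=(0,u)$, form an injective complex. It maps onto $X$ by $(u,v)\mapsto\beta_nu+d\beta_{n+1}v$, and the kernel $C$ fits into exact sequences $0\to Y_n\to C_n\to E_{n+1}\to0$. By Lemma~\ref{lemma-extensions} we may repeat the step to resolve $X$ by injective complexes. Splicing with an injective coresolution of $X$ and applying Proposition~\ref{prop-complexes} finishes the proof.
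\end{proof}

\end{document}
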